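# A capacity criterion for the optimal convergence of space-time discontinuous Galerkin methods on degenerate polytopic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which polytopic meshes allow the interior penalty discontinuous Galerkin (dG) method to converge at the optimal rate. The mesh is regarded as a resistor network, in which the conductance of a face is its area divided by the thickness of the two adjacent elements. If annuli have the same capacity in this network as in Euclidean space, up to a constant, then the space-time dG method with total degree bases converges optimally in the energy norm, for every polynomial degree. Nothing is assumed about the shape, aspect ratio, relative size or number of faces of the elements. For meshes of convex elements whose thin faces are not small, the criterion is also necessary away from the boundary. The criterion holds for the Voronoi mesh of an *arbitrary* point set in a convex domain, so the error bound depends only on the fill distance. It also holds for every tetrahedral mesh of bounded radius-edge ratio, *including those with slivers*, on which linear conforming elements can diverge.

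## 1. Introduction

The question of which meshes are admissible is as old as the analysis of finite element methods. For conforming elements on triangles, the maximum angle condition is sufficient for convergence [1] but not necessary [14], and divergence does occur on some meshes [1, 19]. Necessary conditions and sufficient conditions for linear elements in the plane, with a gap between them, are given in [16]. Isolated degenerate elements are treated in [10]. In three dimensions, Delaunay refinement bounds the radius-edge ratio [20] but leaves almost flat tetrahedra, called slivers, whose removal has its own literature [5]. At the lowest order, finite volume schemes on Voronoi cells are known to tolerate such degeneracy [12, 18].

Discontinuous Galerkin methods with bases defined in physical coordinates have weakened the requirements considerably. Arbitrarily small faces were admitted in [4]. Our starting point is the space-time method of Cangiani, Dong and Georgoulis [2], which admits arbitrarily many faces. There, each face must be the base of a simplex inside the element, with height comparable to the element's diameter. Later work covers curved Lipschitz elements [3], anisotropic simplices [15], strong local variation of the mesh size [7], and other dG fluxes [6, 13]. All the error bounds known to us either approximate the solution on each element separately or use a conforming interpolant. The first approach breaks down when two flat elements share a face, because the penalty there is large. The second needs angle conditions.

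In this work we replace the conditions on individual elements by one condition on the mesh as a network. Each face $F$ is given a thickness $\delta_F$ and the conductance $|F|/\delta_F$. We require the effective conductance across an annulus of width comparable to $H$ to be at most $\Lambda^2H^{d-2}$, as it is in $\mathbb R^d$. Our main results are the following.

- **Sufficiency** (Theorem 5.3, Corollary 5.4). On any polytopic mesh the energy error is $O(\Lambda H^p)$ for degree $p$. The size $H$ may vary in space, and the mesh may change arbitrarily between time steps. The factor $\Lambda$ is sharp (Section 6.3).
- **Necessity** (Theorem 5.5). For convex elements whose thin faces are not small, an optimal error bound for one degree forces the capacity bound in the interior of the domain.
- **Voronoi meshes** (Section 6.1). The criterion holds with a universal $\Lambda$ for every finite point set in a convex domain.
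- **Slivers** (Section 6.2). On tetrahedral meshes it holds with $\Lambda$ depending only on the radius-edge ratio.

Sufficiency is proved by gluing local polynomials with a partition of unity, as in [17]. Here, however, the partition of unity is *piecewise constant* and consists of equilibrium potentials of the network. The glued function is therefore discrete, and its jumps are small where the penalty is large. Necessity combines an extremal length argument in the spirit of [8] with a dimension count. The degree is arbitrary but fixed: unlike [2], we do not track the dependence of the constants on $p$.

Section 2 describes the problem and the mesh criterion, and Section 3 the method. Stability on arbitrary meshes is shown in Section 4. Section 5 contains the error analysis and its converse. Section 6 applies the theory to three families of meshes.

## 2. Problem and method

We write $\|\cdot\|_\omega$ for the $L_2(\omega)$-norm and $(\cdot,\cdot)$ for the inner product of $L_2(\Omega)$, and we omit the subscript when $\omega=\Omega$. The symbol $\nabla^k$ collects the spatial derivatives of order $k$, and $B(x,r)$ is an open ball. Unless stated otherwise, the constants hidden in $\lesssim$ depend only on $d$, $p$, $\Omega$ and the numbers $\theta,\Theta,C_\sigma$ below. They never depend on the mesh.

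### 2.1. Model problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytopic domain and let $J=(0,T)$. We consider

$$\partial_tu-\nabla\cdot(\mathbf a\nabla u)=f\ \text{ in }J\times\Omega,\qquad u=0\ \text{ on }J\times\partial\Omega,\qquad u(0)=u_0. \tag{2.1}$$

The tensor $\mathbf a\in L_\infty(J;W^{1,\infty}(\Omega))^{d\times d}$ is symmetric, with eigenvalues in $[\theta,\Theta]\subset(0,\infty)$. We also consider the stationary problem

$$-\nabla\cdot(\mathbf a\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{2.2}$$

### 2.2. Finite element spaces

A mesh $\mathcal T$ is any finite subdivision of $\Omega$ into open polytopes $\kappa$, with diameters $h_\kappa$. Its skeleton $\Gamma$ is divided into convex $(d-1)$-dimensional polytopes $F$, called faces. Each face is shared by two elements or lies in $\partial\Omega$.

For each face $F\subset\partial\kappa$ we choose a pyramid in $\kappa$ with base $F$, so that these pyramids do not overlap. We denote its height by $\ell_{\kappa,F}>0$. Such a choice exists for every mesh: refine $\mathcal T$ to a simplicial complex, use its facets in $\Gamma$ as faces, and put the apexes at barycentres of simplices. Assumption 2.1 of [2] demands $\ell_{\kappa,F}\ge h_\kappa/C_s$. We impose no lower bound.

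The *thickness* of a face is

$$\delta_F:=\sum_{\kappa:\,F\subset\partial\kappa}\ell_{\kappa,F}.$$

The pyramids on $F$ have total volume $|F|\delta_F/d$. Hence, if $\mathcal F$ is a set of faces whose adjacent elements all lie in a set $\omega$, then

$$\sum_{F\in\mathcal F}|F|\,\delta_F\le d\,|\omega|. \tag{2.3}$$

For a piecewise constant function $\varphi$, define the network energy

$$\mathcal N(\varphi):=\sum_{F\text{ interior}}\frac{|F|}{\delta_F}\,(\varphi_\kappa-\varphi_{\kappa'})^2,$$

where $\kappa,\kappa'$ are the elements sharing $F$. The *capacity* $\operatorname{cap}(x,r)$ is the minimum of $\mathcal N(\varphi)$ over all piecewise constant $\varphi$ with values in $[0,1]$ such that

$$\varphi=1\ \text{ on elements meeting }B(x,r),\qquad \varphi=0\ \text{ on elements not contained in }B(x,3r).$$

It is infinite if no such $\varphi$ exists. Computing it requires one local solve with a graph Laplacian.

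We fix $\gamma:=1/(8C_\Omega)$, where $C_\Omega\ge2$ is the constant of Lemma 5.1, which depends only on $\Omega$.

**Assumption 2.1 (Capacity criterion).** The function $H:\bar\Omega\to(0,\infty)$ is $\gamma$-Lipschitz, $\Lambda\ge1$, and

$$\operatorname{cap}(x,H(x))\le\Lambda^2H(x)^{d-2}\qquad\text{for all }x\in\bar\Omega .$$

Finiteness of the capacity gives $h_\kappa\le 6H$ on $\kappa$. Every mesh satisfies the assumption for some pair $(H,\Lambda)$, and all our bounds are explicit in this pair.

Let $p\ge1$, and let $V^p(\mathcal T)$ be the space of piecewise polynomials of total degree at most $p$. Let $0=t_0<\dots<t_{N_t}=T$, $I_n=(t_{n-1},t_n)$ and $\tau_n=t_n-t_{n-1}$. Each interval has its own mesh $\mathcal T_n$, unrelated to the others. As in [2], the space $S^p$ consists of the functions that are polynomials of *total* degree at most $p$ in $(t,x)$ on each prism $I_n\times\kappa$, $\kappa\in\mathcal T_n$.

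### 2.3. Trace operators

On a face $F$, summing over its one or two adjacent elements with outward normals $\mathbf n_\kappa$, we set

$$[\![v]\!]:=\sum_\kappa v|_\kappa\,\mathbf n_\kappa,\qquad \{\!\!\{\mathbf q\}\!\!\}:=\sum_\kappa\frac{\ell_{\kappa,F}}{\delta_F}\,\mathbf q|_\kappa .$$

The broken gradient is $\nabla_h$. The one-sided limits at $t_n$ are $v_n^\pm$, and $\lfloor v\rfloor_n:=v_n^+-v_n^-$, with the convention $v_0^-:=0$.

## 3. Space-time dG method

Let $\mu:=(p+1)(p+d)$ and fix $C_\sigma\ge4\mu\Theta^2/\theta$. With the penalty $\sigma|_F:=C_\sigma/\delta_F$, define

$$a(w,v):=(\mathbf a\nabla_hw,\nabla_hv)-\int_\Gamma\Big(\{\!\!\{\mathbf a\nabla w\}\!\!\}\cdot[\![v]\!]+\{\!\!\{\mathbf a\nabla v\}\!\!\}\cdot[\![w]\!]-\sigma[\![w]\!]\cdot[\![v]\!]\Big)\,ds .$$

On $I_n$, this form and all mesh-dependent norms refer to $\mathcal T_n$. The space-time method seeks $u_h\in S^p$ such that

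$$\mathcal B(u_h,v)=\int_J(f,v)\,dt+(u_0,v_0^+)\qquad\text{for all }v\in S^p, \tag{3.1}$$

where

$$\mathcal B(w,v):=\sum_{n=1}^{N_t}\Big(\int_{I_n}\big((\partial_tw,v)+a(w,v)\big)\,dt+(\lfloor w\rfloor_{n-1},v^+_{n-1})\Big).$$

The stationary method seeks $u_h\in V^p(\mathcal T)$ such that

$$a(u_h,v)=(f,v)\qquad\text{for all }v\in V^p(\mathcal T). \tag{3.2}$$

The weights in the average sum to one, so both methods are consistent for solutions in $H^2$.

**Remark 3.1.** Scheme (3.1) is the method of [2] with weighted averages, of the kind used by Dong and Georgoulis [7]. If the two pyramids on each interior face have equal heights, the averages are the usual ones. This is automatic for Voronoi meshes. On other meshes it can be arranged by lowering the taller pyramid, which may increase $\Lambda$.

## 4. Stability

This section holds on every mesh. Assumption 2.1 is not used.

### 4.1. Inverse estimates

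**Lemma 4.1.** *For a polynomial $v$ of degree at most $p$ and for $w\in H^1(\kappa)$,*

$$\sum_{F\subset\partial\kappa}\ell_{\kappa,F}\|v\|_F^2\le\mu\|v\|_\kappa^2, \tag{4.1}$$

$$\sum_{F\subset\partial\kappa}\ell_{\kappa,F}\|w\|_F^2\le(d+1)\|w\|_\kappa^2+h_\kappa^2\|\nabla w\|_\kappa^2. \tag{4.2}$$

*Proof.* On a simplex $K$ of height $\ell$ over its facet $G$, one has $\ell\|v\|_G^2\le\mu\|v\|_K^2$ by [22]. Triangulating the bases of the pyramids gives (4.1). On a pyramid $K$ with apex $c$ and base $F$, the divergence theorem gives

$$\ell_{\kappa,F}\|w\|_F^2=\int_K\big(d\,w^2+2w\,(x-c)\cdot\nabla w\big)\,dx .$$

Summing over the pyramids gives (4.2). ∎

### 4.2. Coercivity and continuity

For piecewise $H^2$ functions we define

$$|w|_\delta^2:=\sum_F\delta_F^{-1}\|[\![w]\!]\|_F^2,\qquad |||w|||^2:=\|\nabla_hw\|^2+|w|_\delta^2,$$

$$|||w|||_*^2:=|||w|||^2+\sum_\kappa\sum_{F\subset\partial\kappa}\ell_{\kappa,F}\|\nabla w|_\kappa\|_F^2 .$$

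**Lemma 4.2.** *For $v\in V^p(\mathcal T)$ and piecewise $H^2$ functions $w,w'$,*

$$a(v,v)\gtrsim|||v|||^2\gtrsim|||v|||_*^2,\qquad |a(w,w')|\lesssim|||w|||_*\,|||w'|||_*,\qquad \|w\|\lesssim|||w||| .$$

*Proof.* By convexity, $\delta_F|\{\!\!\{\mathbf q\}\!\!\}|^2\le\sum_\kappa\ell_{\kappa,F}\,\big|\mathbf q|_\kappa\big|^2$. Continuity follows from the Cauchy–Schwarz inequality. By (4.1), we have $|||v|||_*\lesssim|||v|||$ and

$$a(v,v)\ge\theta\|\nabla_hv\|^2-2\Theta\mu^{1/2}\|\nabla_hv\|\,|v|_\delta+C_\sigma|v|_\delta^2\ge\tfrac\theta2\|\nabla_hv\|^2+\tfrac{C_\sigma}2|v|_\delta^2 .$$

Finally, the Newtonian potential provides a field $\mathbf q$ with $\nabla\cdot\mathbf q=w$ and $\|\mathbf q\|_{H^1(\Omega)}\lesssim\|w\|$. By (4.2),

$$\|w\|^2=-(\nabla_hw,\mathbf q)+\int_\Gamma[\![w]\!]\cdot\mathbf q\,ds\lesssim|||w|||\,\|w\|. \qquad∎$$

### 4.3. Inf-sup condition

We measure errors in the norm

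$$\|v\|_{\rm DG}^2:=\sum_{n=1}^{N_t}\Big(\int_{I_n}\big(|||v|||^2+\tau_n\|\partial_tv\|^2\big)\,dt+\|\lfloor v\rfloor_{n-1}\|^2\Big)+\|v_{N_t}^-\|^2 .$$

The next proof follows [2, Theorem 4.5], with a time weight familiar from [21].

**Theorem 4.3.** *For each $\xi\in S^p$ there is $\chi\in S^p$ with $\mathcal B(\xi,\chi)\gtrsim\|\xi\|_{\rm DG}^2$ and $\|\chi\|_{\rm DG}\lesssim\|\xi\|_{\rm DG}$.*

*Proof.* Integration by parts in time gives

$$\mathcal B(\xi,\xi)=\int_Ja(\xi,\xi)\,dt+\tfrac12\sum_n\|\lfloor\xi\rfloor_{n-1}\|^2+\tfrac12\|\xi_{N_t}^-\|^2 .$$

Let $\hat\xi:=(t-t_{n-1})\partial_t\xi$ on $I_n$. Then $\hat\xi\in S^p$ and $\hat\xi^+_{n-1}=0$. Norm equivalence for polynomials in $t$ with values in a Hilbert space, together with Lemma 4.2, gives $\|\hat\xi\|_{\rm DG}\lesssim\|\xi\|_{\rm DG}$ and

$$\mathcal B(\xi,\hat\xi)\ge c\sum_n\tau_n\int_{I_n}\|\partial_t\xi\|^2dt-C\int_J|||\xi|||^2dt .$$

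Take $\chi=\xi+\alpha\hat\xi$ with a sufficiently small constant $\alpha>0$. ∎

**Corollary 4.4.** *If $u\in H^2(J\times\Omega)$ solves (2.1), then for every $v\in S^p$, with $\eta:=u-v$,*

$$\|u-u_h\|_{\rm DG}^2\lesssim\sum_n\int_{I_n}\big(|||\eta|||_*^2+\tau_n^{-1}\|\eta\|^2+\tau_n\|\partial_t\eta\|^2\big)\,dt. \tag{4.3}$$

*If $u\in H^2(\Omega)$ solves (2.2), then $|||u-u_h|||_*\lesssim|||u-v|||_*$ for every $v\in V^p(\mathcal T)$.*

*Proof.* Denote the right-hand side of (4.3) by $E^2$. The trace inequality in time bounds the sum of the squared norms of all one-sided values of $\eta$ by $CE^2$. In particular, $\|\eta\|_{\rm DG}\lesssim E$. Let $\xi=u_h-v$ and take $\chi$ from Theorem 4.3. Consistency and integration by parts give

$$\mathcal B(\xi,\chi)=\mathcal B(\eta,\chi)=\sum_n\int_{I_n}\big(a(\eta,\chi)-(\eta,\partial_t\chi)\big)dt-\sum_{n=1}^{N_t-1}(\eta_n^-,\lfloor\chi\rfloor_n)+(\eta_{N_t}^-,\chi_{N_t}^-).$$

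This is at most $CE\|\chi\|_{\rm DG}$, so $\|\xi\|_{\rm DG}\lesssim E$. The stationary bound follows from consistency and Lemma 4.2. ∎

## 5. A priori error analysis

### 5.1. Polynomial approximation

The first lemma does not involve the mesh.

**Lemma 5.1.** *There is $C_\Omega\ge2$ with the following property. Let $1\le k\le p+1$, $w\in H^k(\Omega)\cap H_0^1(\Omega)$, $z\in\bar\Omega$ and $r>0$. Then some polynomial $P$ of degree at most $k-1$ vanishes on $\partial\Omega\cap B(z,r)$ and satisfies*

$$\sum_{m=0}^kr^m\|\nabla^m(w-P)\|_{\Omega\cap B(z,r)}\lesssim r^k\|\nabla^kw\|_{\Omega\cap B(z,C_\Omega r)} .$$

*Proof.* Denote the right-hand side by $E$. Suppose first that $r\le r_0$, where $r_0$ is small and depends on $\Omega$. Since $\Omega$ is Lipschitz, there is an open set $U$ with

$$\Omega\cap B(z,2r)\subset U\subset\Omega\cap B(z,C_\Omega r)$$

that is star-shaped with respect to a ball of radius $\gtrsim r$. The Bramble–Hilbert lemma [9] gives $Q$ of degree at most $k-1$ with $\sum_mr^m\|\nabla^m(w-Q)\|_U\lesssim E$. By the trace inequality, $\|Q\|_{\partial\Omega\cap B(z,2r)}\lesssim r^{-1/2}E$.

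Fix a decomposition of $\partial\Omega$ into closed simplices $G_j$, lying in hyperplanes $\Pi_j$, and consider those that meet $B(z,r)$. If there are none, take $P=Q$. Otherwise they have a common point when $r_0$ is small. Their hyperplanes then have a common point $y$ with $B(z,2r)\subset B(y,Cr)$. Each $G_j\cap B(z,2r)$ contains a $(d-1)$-dimensional ball of radius $\gtrsim r$, so

$$\max_j\|Q\|_{L_\infty(\Pi_j\cap B(y,Cr))}\lesssim r^{-d/2}E .$$

The left-hand side is a norm on the quotient of the polynomials of degree at most $k-1$ by those vanishing on all the $\Pi_j$. After rescaling about $y$, only finitely many configurations occur. Hence some $P$ vanishes on all the $\Pi_j$ and satisfies $\|P-Q\|_{L_\infty(B(y,Cr))}\lesssim r^{-d/2}E$. An inverse estimate on this ball completes the case $r\le r_0$.

For $r>r_0$, take $C_\Omega>\operatorname{diam}(\Omega)/r_0$ and repeat the argument with $U=\Omega$ and all the $G_j$, without rescaling. ∎

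**Lemma 5.2.** *Let Assumption 2.1 hold, and let $k$ and $w$ be as in Lemma 5.1. There is a piecewise polynomial $\mathcal A_kw$ of degree at most $k-1$ such that*

$$\|H^{m-i}\,\nabla_h^m(w-\mathcal A_kw)\|\lesssim\|H^{k-i}\,\nabla^kw\|,\qquad 0\le m\le k,\quad i=0,1, \tag{5.1}$$

$$|\mathcal A_kw|_\delta\lesssim\Lambda\,\|H^{k-1}\nabla^kw\|. \tag{5.2}$$

*Proof.* Write $H_z=H(z)$. Let $P_z$ be given by Lemma 5.1 with $r=4H_z$, and set

$$B_z^*:=B(z,4C_\Omega H_z),\qquad E_z:=H_z^k\|\nabla^kw\|_{\Omega\cap B_z^*}.$$

By the choice of $\gamma$, we have $H_z/2\le H\le3H_z/2$ on $\bar\Omega\cap B_z^*$. If $H_z>\operatorname{diam}\Omega$ for some $z$, take $\mathcal A_kw=P_z$, which has no jumps. So we may assume that $H\le\operatorname{diam}\Omega$.

*Construction.* Let $Z\subset\bar\Omega$ be a maximal set for which the balls $B(z,H_z/4)$ are disjoint. Then the balls $B(z,H_z)$ cover $\bar\Omega$. By comparison of volumes, the balls $B_z^*$ have bounded overlap.

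Let $\varphi_z$ be a minimiser for $\operatorname{cap}(z,H_z)$. Every element meets some $B(z,H_z)$, so $\sum_z\varphi_z\ge1$. Define

$$\psi_z:=\varphi_z\Big/\sum_{z'\in Z}\varphi_{z'},\qquad\mathcal A_kw:=\sum_{z\in Z}\psi_zP_z .$$

The $\psi_z$ are piecewise constant, so $\mathcal A_kw$ has degree at most $k-1$ on each element and

$$\nabla_h^m(w-\mathcal A_kw)=\sum_z\psi_z\nabla^m(w-P_z).$$

Since $\psi_z$ vanishes outside $B(z,3H_z)$, Lemma 5.1 and the bounded overlap give (5.1).

*Jumps.* On a boundary face, every $P_z$ that contributes to $\mathcal A_kw$ vanishes. It remains to treat interior faces.

Write $z\sim z'$ if the closures of $B(z,3H_z)$ and $B(z',3H_{z'})$ have a common point in $\bar\Omega$. In that case $H_z$ and $H_{z'}$ are comparable, and each $z$ has boundedly many such $z'$. Moreover, $\Omega\cap B(z,4H_z)\cap B(z',4H_{z'})$ contains a ball of radius $\gtrsim H_z$. Comparing both polynomials with $w$ on that ball gives

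$$\|P_z-P_{z'}\|_{L_\infty(B(z,4H_z))}\lesssim H_z^{-d/2}(E_z+E_{z'}). \tag{5.3}$$

Let $F$ be shared by $\kappa$ and $\kappa'$. Let $Z_F$ consist of those $z$ for which $\varphi_z$ is nonzero on $\kappa$ or on $\kappa'$. For $z\in Z_F$, the face lies in the closure of $B(z,3H_z)$, so any two points of $Z_F$ are related by $\sim$.

The numbers $\psi_{z,\kappa}-\psi_{z,\kappa'}$ sum to zero. Since $\sum_z\varphi_z\ge1$, they also satisfy

$$\sum_z|\psi_{z,\kappa}-\psi_{z,\kappa'}|\le2\sum_z|\varphi_{z,\kappa}-\varphi_{z,\kappa'}| .$$

Fixing any $z_0\in Z_F$ and using (5.3), we obtain on $F$

$$|[\![\mathcal A_kw]\!]|^2=\Big|\sum_{z\in Z_F}(\psi_{z,\kappa}-\psi_{z,\kappa'})(P_z-P_{z_0})\Big|^2\lesssim\sum_z(\varphi_{z,\kappa}-\varphi_{z,\kappa'})^2H_z^{-d}\sum_{z'\sim z}E_{z'}^2 .$$

Integrating over $F$, dividing by $\delta_F$ and summing yields

$$|\mathcal A_kw|_\delta^2\lesssim\sum_z\operatorname{cap}(z,H_z)\,H_z^{-d}\sum_{z'\sim z}E_{z'}^2. \tag{5.4}$$

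By Assumption 2.1, this is at most $C\Lambda^2\sum_zH_z^{-2}E_z^2$, which proves (5.2). ∎

### 5.2. Error analysis

**Theorem 5.3.** *Let each $\mathcal T_n$ satisfy Assumption 2.1 with a pair $(H_n,\Lambda_n)$. Let $u\in H^s(J\times\Omega)$ solve (2.1), for an integer $2\le s\le p+1$. Then the solution of (3.1) satisfies*

$$\|u-u_h\|_{\rm DG}^2\lesssim\sum_{n=1}^{N_t}\Big[\Big(\Lambda_n^2+\frac{\max H_n^2}{\tau_n}\Big)X_n^2+\tau_n^{2s-1}\|\partial_t^su\|_{I_n\times\Omega}^2\Big],$$

*where*

$$X_n:=\sum_{j=0}^{s-1}\tau_n^{\,j}\,\|H_n^{s-1-j}\,\partial_t^j\nabla^{s-j}u\|_{I_n\times\Omega}.$$

*In particular, if $H_n\le h\le1$, $\Lambda_n\le\Lambda$ and $h^2\lesssim\tau_n\lesssim h$, then*

$$\|u-u_h\|_{\rm DG}\lesssim\Lambda\,h^{s-1}\|u\|_{H^s(J\times\Omega)} .$$

*Proof.* Fix a time interval and drop the index $n$. In this proof, $\|\cdot\|$ is the norm of $L_2(I\times\Omega)$. Let $\pi_j$ be the $L_2(I)$-projection onto polynomials of degree at most $j$ in time, with $\pi_{-1}=0$. For $0\le j\le s$,

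$$\|(1-\pi_{j-1})g\|+\|(\pi_j-\pi_{j-1})g\|\lesssim\tau^j\|\partial_t^jg\|. \tag{5.5}$$

Write $(\pi_j-\pi_{j-1})u=L_j(t)u_j(x)$, where $L_j$ is the Legendre polynomial of degree $j$ on $I$. Then $u_j\in H^s(\Omega)\cap H_0^1(\Omega)$. The function

$$v:=\sum_{j=0}^{s-1}L_j\,\mathcal A_{s-j}u_j$$

has total degree at most $s-1\le p$ on each prism. Its error is

$$\eta=(1-\pi_{s-1})u+\sum_{j=0}^{s-1}L_j\,(u_j-\mathcal A_{s-j}u_j).$$

The first term has no spatial jumps. The projections commute with spatial derivatives and with multiplication by $H$. Therefore (5.1), (5.2) and (5.5) give

$$\int_I|||\eta|||^2dt\lesssim\Lambda^2X^2 .$$

Since $\mathcal A_1u_{s-1}$ is piecewise constant,

$$\nabla_h^2\eta=(1-\pi_{s-2})\nabla^2u+\sum_{j=0}^{s-2}L_j\nabla_h^2(u_j-\mathcal A_{s-j}u_j).$$

After multiplication by $H$, the first term has norm at most $C\tau^{s-2}\|H\partial_t^{s-2}\nabla^2u\|$. Applying (5.1) to the other terms gives $\|H\nabla_h^2\eta\|\lesssim X$. By (4.2) and $h_\kappa\le6H$, it follows that $\int_I|||\eta|||_*^2dt\lesssim\Lambda^2X^2$.

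Finally, we use (5.1) with $m=i=0$, the inverse estimate for $L_j$, and the bound $\|\partial_t(1-\pi_{s-1})u\|\lesssim\tau^{s-1}\|\partial_t^su\|$. They give

$$\|\eta\|+\tau\|\partial_t\eta\|\lesssim\tau^s\|\partial_t^su\|+(\max H)\,X .$$

Inserting these bounds in (4.3) completes the proof. ∎

**Corollary 5.4.** *Let Assumption 2.1 hold, and let $u\in H^s(\Omega)$ solve (2.2), with $s$ as above. Then*

$$|||u-u_h|||_*\lesssim\Lambda\|H^{s-1}\nabla^su\| .$$

*If $\Omega$ is convex, then also $\|u-u_h\|\lesssim\Lambda^2(\max H)\|H^{s-1}\nabla^su\|$, with a constant that depends in addition on $\|\mathbf a\|_{W^{1,\infty}}$.*

*Proof.* Take $v=\mathcal A_su$ in Corollary 4.4, and use Lemma 5.2 and (4.2). For the second bound, let $e=u-u_h$ and let $z$ solve (2.2) with right-hand side $e$. Then $\|z\|_{H^2(\Omega)}\lesssim\|e\|$. By symmetry and consistency,

$$\|e\|^2=a(e,z-\mathcal A_2z)\lesssim|||e|||_*\,\Lambda(\max H)\|e\|. \qquad∎$$

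### 5.3. Necessity of the criterion

In this subsection the elements are convex with $h_\kappa\le h$, and the apexes of the pyramids are their centroids. The interior faces are the $(d-1)$-dimensional intersections of the closures of two elements. We suppose that thin faces are not small, in the sense that for some $c_0\in(0,1]$,

$$\text{every interior face with }\delta_F\le c_0h\text{ contains a }(d-1)\text{-dimensional ball of radius }c_0h. \tag{5.6}$$

This allows arbitrarily flat elements. It covers, for example, all tetrahedral meshes whose faces are shape-regular triangles of comparable size, and the meshes of Section 6.3.

**Theorem 5.5.** *Let (5.6) hold and let $2(p+1)>d$, which is no restriction for $d\le3$. Suppose that*

$$\inf_{v\in V^p(\mathcal T)}|||u-v|||\le Kh^p\|\nabla^{p+1}u\|\qquad\text{for all }u\in C_c^\infty(\Omega), \tag{5.7}$$

*as is the case if the solutions of (3.2) satisfy this bound. Then there are $M$ and $\Lambda$, depending only on $d,p,c_0,K$, such that*

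$$\operatorname{cap}(z,Mh)\le\Lambda^2(Mh)^{d-2}\qquad\text{whenever }B(z,4Mh)\subset\Omega .$$

*Proof.* By scaling, take $h=1$ and $z=0$. Constants in this proof do not depend on $\Omega$. We call the balls provided by (5.6) discs.

We use two standard facts on convex bodies. First, the width of $\kappa$ normal to a face $F$ is at most $(d+1)\ell_{\kappa,F}$, and $\kappa-\kappa\subset(d+1)(\kappa-c)$, where $c$ is the centroid. Second, by John's lemma, the maximum of a polynomial over a fixed dilate of a convex body about its centroid is bounded by a multiple of its root mean square over the body. The constant does not depend on the body.

*Step 1: test functions.* Let $N:=\binom{p+d}{d}+1$, $M\ge8N$ and $r_j:=M(1+j/N)$ for $j=1,\dots,N$. Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta=1$ on $[-\frac14,\frac14]$, and set

$$u_j(x):=\zeta\big(N(|x|-r_j)/M\big).$$

On the shell $\big||x|-r_k\big|\le2$, the function $u_j$ equals $1$ if $j=k$ and $0$ otherwise. By (5.7), there are $v_j\in V^p(\mathcal T)$ such that $w_j:=u_j-v_j$ satisfies

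$$|||w_j|||\lesssim KM^{d/2-p-1}.$$

Extend $w_j$ by zero. By the Cauchy–Schwarz inequality and (2.3), its total variation on any ball of radius $r\ge1$ is at most $Cr^{d/2}|||w_j|||$. Let $c_j$ be its mean over $B(0,4M)$. We apply the Poincaré inequality for functions of bounded variation [11] on concentric balls of dyadic radii. Since $r^{1-d/2}\le1$ for $r\ge1$, this gives

$$\int_{B(x,2)}|w_j-c_j|\lesssim|||w_j|||\log M\qquad\text{for }|x|\le3M .$$

By the trace theorem on a half-ball [11], the same bound holds for the integral of either one-sided trace over a disc centred at $x$. As $M^{d/2-p-1}\log M\to0$, we can fix $M$ so that

$$\frac1{|D|}\int_D|u_j-v_j-c_j|\,ds\le\frac1{4N} \tag{5.8}$$

for every disc $D\subset\bar B(0,3M)$ and both traces of $v_j$. From now on, constants may depend on $M$.

*Step 2: a length on the network.* For an interior face $F$, let

$$\lambda_F:=\delta_F+\sum_{j=1}^N\Big(\|[\![v_j]\!]\|_{L_\infty(F)}+\sum_{\kappa:\,F\subset\partial\kappa}\ell_{\kappa,F}\|\nabla v_j\|_{L_\infty(\kappa)}\Big).$$

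We use $\ell_{\kappa,F}^2/\delta_F\le\ell_{\kappa,F}$, the identity $\sum_F|F|\ell_{\kappa,F}=d|\kappa|$, norm equivalence on convex sets, and (2.3). They give

$$\sum_{F\subset\bar B(0,3M)}\frac{|F|}{\delta_F}\lambda_F^2\lesssim1+\sum_j|||v_j|||^2\lesssim1. \tag{5.9}$$

A *chain* is a sequence of elements $\kappa_0,\dots,\kappa_m$ in which $\kappa_{i-1}$ and $\kappa_i$ share a face $F_i$. Its length is $\sum_i\lambda_{F_i}$.

*Step 3: no short chain crosses the annulus.* Suppose that $\kappa_0$ meets $B(0,M)$ and that $\kappa_m$ is the first element of the chain not contained in $B(0,3M)$. Suppose also that the length is at most $\varepsilon\le c_0$. We derive a contradiction for small $\varepsilon$.

Each $F_i$ lies in $\bar B(0,3M)$ and, by (5.6), contains a disc $D_i$. Let $\Pi_i$ be the orthogonal projection onto the hyperplane of $F_i$. Define polynomials on $\mathbb R^d$ by

$$q_{j,i}:=(v_j|_{\kappa_i})\circ\Pi_i,\qquad i=1,\dots,m .$$

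Let $1\le i<m$ and $|x|\le3M$. The disc $D_{i+1}\subset\bar\kappa_i$ lies within distance $(d+1)\ell_{\kappa_i,F_i}$ of the hyperplane of $F_i$. So the sine of the angle between the two hyperplanes is at most $C\ell_{\kappa_i,F_i}$, and

$$|\Pi_{i+1}x-\Pi_ix|\lesssim\ell_{\kappa_i,F_i}.$$

Since $\bar\kappa_i$ contains $D_i$ and $D_{i+1}$, both projected points lie in a fixed dilate of $\kappa_i$. By the mean value theorem,

$$\big|(v_j|_{\kappa_i})(\Pi_{i+1}x)-q_{j,i}(x)\big|\lesssim\ell_{\kappa_i,F_i}\|\nabla v_j\|_{L_\infty(\kappa_i)}\le\lambda_{F_i}.$$

Extrapolating the jump of $v_j$ from $D_{i+1}$ within its hyperplane gives

$$\big|q_{j,i+1}(x)-(v_j|_{\kappa_i})(\Pi_{i+1}x)\big|\lesssim\lambda_{F_{i+1}} .$$

Summing along the chain, we get $|q_{j,i}-q_{j,1}|\le C\varepsilon$ on $\bar B(0,3M)$ for all $i$. Fix $\varepsilon\le c_0$ with $C\varepsilon\le1/(4N)$.

The centres of consecutive discs are at most $1$ apart. The first has modulus at most $M+1$, and the last at least $3M-1$. Hence each shell $\big||x|-r_k\big|\le2$ contains a disc $D_{i(k)}$, on which $q_{j,i(k)}$ is a trace of $v_j$. By (5.8), every entry of the $N\times N$ matrix

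$$A_{jk}:=\frac1{|D_{i(k)}|}\int_{D_{i(k)}}(q_{j,1}+c_j)\,ds$$

differs from that of the identity by at most $1/(2N)$. So $A$ is invertible. But $N$ polynomials of degree at most $p$ in $d$ variables are linearly dependent, and hence so are the rows of $A$. This is a contradiction.

*Step 4: the cut-off function.* Let $\rho(\kappa)$ be the least length of a chain from an element meeting $B(0,M)$ to $\kappa$. Set $\varphi_\kappa:=\max\{0,1-\rho(\kappa)/\varepsilon\}$. By Step 3, $\varphi$ is admissible for $\operatorname{cap}(0,M)$. Its jump across $F$ is at most $\lambda_F/\varepsilon$, so $\mathcal N(\varphi)\lesssim1$ by (5.9). ∎

**Remark 5.6.** In (5.4), only capacities centred within $O(H)$ of the support of $w$ contribute. So the conclusion of Theorem 5.5 implies the optimal error bound for *every* degree, for solutions supported at distance at least $CMh$ from $\partial\Omega$. In this class of meshes, and away from the boundary, the criterion is thus equivalent to optimal convergence. In particular, the admissible meshes do not depend on $p$. We do not claim necessity without (5.6).

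## 6. Examples

The criterion is conveniently verified by attaching a point to each element. The point need not lie in the element.

**Lemma 6.1.** *Suppose that there are points $x_\kappa\in\mathbb R^d$ and numbers $R_\kappa$ and $\Lambda_0\ge1$ such that $\kappa\subset\bar B(x_\kappa,R_\kappa)$ and*

$$|x_\kappa-x_{\kappa'}|\le\Lambda_0\,\delta_F\qquad\text{whenever }\kappa,\kappa'\text{ share a face }F .$$

*Then Assumption 2.1 holds with $\Lambda=C(d)\Lambda_0$ for every $\gamma$-Lipschitz function $H$ satisfying $H\ge4R_\kappa$ on each $\kappa$. One such function is*

$$H(x)=\max_\kappa\big(4R_\kappa-\gamma\operatorname{dist}(x,\kappa)\big). \tag{6.1}$$

*Proof.* Fix $x$ and let $r=H(x)$. Let $\varphi_\kappa$ be $\frac52-|x_\kappa-x|/r$, truncated to $[0,1]$. For $y\in\bar\kappa$ we have $4R_\kappa\le r+\gamma|y-x|$.

If $\kappa$ meets $B(x,r)$, this gives $|x_\kappa-x|\le\frac32r$, so $\varphi_\kappa=1$. If $\varphi_\kappa>0$, it gives $|y-x|<\frac{11}4r+\frac\gamma4|y-x|$ on $\kappa$, so $\kappa\subset B(x,3r)$. Thus $\varphi$ is admissible. The elements adjacent to faces across which $\varphi$ jumps lie in $B(x,4r)$. By (2.3),

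$$\mathcal N(\varphi)\le\Lambda_0^2r^{-2}\,d\,|B(x,4r)|. \qquad∎$$

Under the mesh assumption of [2], any points $x_\kappa\in\kappa$ will do, with $\Lambda_0=C_s$. The following meshes satisfy no such assumption.

### 6.1. Example 1: arbitrary Voronoi meshes

Let $\Omega$ be convex, and let $\mathcal T$ be the Voronoi mesh of finitely many distinct points $x_\kappa\in\Omega$. We take these points as apexes. On an interior face both heights equal $|x_\kappa-x_{\kappa'}|/2$. The averages are therefore the usual ones, and the penalty is $C_\sigma/|x_\kappa-x_{\kappa'}|$. The *fill distance* is $\sup_{x\in\Omega}\min_\kappa|x-x_\kappa|$.

**Theorem 6.2.** *For every point set of fill distance at most $h$, and $u\in H^{p+1}(\Omega)$, the solution of (3.2) satisfies*

$$\|u-u_h\|+h\,|||u-u_h|||\lesssim h^{p+1}\|\nabla^{p+1}u\| .$$

*If any such point set is chosen at each time step, and $h^2\lesssim\tau_n\lesssim h$, then the solution of (3.1) satisfies*

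$$\|u-u_h\|_{\rm DG}\lesssim h^p\|u\|_{H^{p+1}(J\times\Omega)} .$$

*For $N$ independent uniformly distributed points, the solution of (3.2) satisfies*

$$\mathbb E\,|||u-u_h|||^2\lesssim N^{-2p/d}\|\nabla^{p+1}u\|^2 .$$

*Proof.* Lemma 6.1 applies with $\Lambda_0=1$ and $R_\kappa=\max_{y\in\bar\kappa}|y-x_\kappa|$. Taking $H=4h$ in Corollary 5.4 and Theorem 5.3 proves the first two claims.

For the third, take $H$ from (6.1). If $y\in\bar\kappa$ is farthest from $x_\kappa$, then $B(y,R_\kappa)$ contains none of the points. Suppose that $H(x)>t$. Then, for some $r=2^it/4\le\operatorname{diam}\Omega$ with $i\ge0$, there is an empty ball of radius $r$ centred in $\bar\Omega\cap B(x,Cr)$. It contains one of boundedly many fixed balls of radius $r/2$ centred in $\bar\Omega$. Each of these is empty with probability at most $e^{-cNr^d}$. Hence

$$\mathbb P(H(x)>t)\lesssim\sum_{i\ge0}\exp(-cN2^{id}t^d).$$

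It follows that $\mathbb E\,H(x)^{2p}\lesssim N^{-2p/d}$ uniformly in $x$. Corollary 5.4 and Fubini's theorem give the claim. ∎

No separation of the points is required. They may cluster along curves or surfaces, and the cells may have any aspect ratios.

### 6.2. Example 2: tetrahedral meshes with slivers

Let $\mathcal T$ be a conforming tetrahedral mesh with $h_\kappa\le h$, and put the apexes at the barycentres. Suppose that the circumradius of each tetrahedron is at most $\varrho$ times its shortest edge. Dihedral angles may be arbitrarily close to $0$ and $\pi$, and slivers may be stacked on one another.

**Theorem 6.3.** *Lemma 6.1 applies with $\Lambda_0=8\varrho^2$ and $R_\kappa=2\varrho h_\kappa$. Hence Theorem 5.3 holds with $\Lambda_n\lesssim\varrho^2$ on such meshes, and the solution of (3.2) satisfies*

$$|||u-u_h|||\lesssim\varrho^{p+2}h^p\|\nabla^{p+1}u\| .$$

*Proof.* Let $\kappa$ have circumcentre $y$ and circumradius $R$. The circumcentre $o_F$ of a face $F$ is the orthogonal projection of $y$ onto the plane of $F$.

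Let the faces $F$ and $F'$ meet at the dihedral angle $\vartheta$, along an edge with midpoint $m$. The points $m,y,o_F,o_{F'}$ lie in the bisecting plane of that edge, on the circle with diameter $[m,y]$. Therefore

$$|o_F-o_{F'}|=|y-m|\sin\vartheta\le R\sin\vartheta .$$

The height of $\kappa$ over $F$ is $4\ell_{\kappa,F}=b\sin\vartheta$, where $b$ is the altitude of $F'$ over the common edge. This altitude is the product of the other two sides of $F'$ divided by the circumdiameter of $F'$. So $b\ge R/(2\varrho^2)$, and

$$|o_F-o_{F'}|\le8\varrho^2\,\ell_{\kappa,F}.$$

Let $x_\kappa$ be the circumcentre of any one face of $\kappa$. If $\kappa$ and $\kappa'$ share $F$, then

$$|x_\kappa-x_{\kappa'}|\le|x_\kappa-o_F|+|o_F-x_{\kappa'}|\le8\varrho^2\delta_F .$$

Both $x_\kappa$ and $\kappa$ lie in the circumball, whose diameter is at most $2\varrho h_\kappa$. The error bound follows from Corollary 5.4 with $H=8\varrho h$. ∎

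**Remark 6.4.** Linear conforming elements can fail on these meshes. Divide the unit cube into cubes of side $h$, with vertices $(ih,jh,kh)$. In the layer above height $kh$, cut each horizontal square along the diagonal joining the vertices with $i+j\equiv k\pmod 2$. Split the resulting prisms into tetrahedra, conformingly within the layer. On each interior level $k$, raise the vertices with $i+j\equiv k\pmod 2$ by $\varepsilon\ll h$. A sliver of volume $h^2\varepsilon/3$ opens on each square, and adding these slivers gives a conforming mesh with bounded $\varrho$.

Let $v\in H^1_0(\Omega)$ be piecewise linear. Its mixed difference over the corners of such a square is $\pm2\varepsilon$ times its vertical derivative in the sliver. The squares of the mixed differences therefore sum to at most $12\varepsilon h^{-2}\|\nabla v\|^2$. Each nodal value is a sum of at most $h^{-2}$ mixed differences, so

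$$\|v\|_{L_\infty(\Omega)}\lesssim\varepsilon^{1/2}h^{-2}\|\nabla v\| .$$

For $\varepsilon=h^5$, the conforming solutions tend to zero for every $f$, while the dG solutions satisfy Theorem 6.3.

### 6.3. Example 3: a brick wall

This last example, modelled on the triangulations of [1, 19], shows that convexity of the elements is not sufficient. It also shows that the factor $\Lambda$ cannot be improved.

Let $\varepsilon\le h$ be reciprocals of integers. Tile $\Omega=(0,1)^2$ by rows of $h\times\varepsilon$ rectangles. Shift alternate rows by $h/2$, using half bricks at their ends. The apexes are the centres, so $\delta_F=\varepsilon$ on horizontal interior faces. Lemma 6.1, applied to the centres, gives $H=4h$ and $\Lambda\lesssim h/\varepsilon$.

**Theorem 6.5.** *Let $\mathbf a$ be the identity and $u=\sin(\pi x)\sin(\pi y)$. For small $h$, the solution of (3.2) satisfies*

$$\min\{1,h^{p+1}/\varepsilon\}\lesssim|||u-u_h|||\lesssim\min\{1,h^{p+1}/\varepsilon\}.$$

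*If $\varepsilon/h^{p+1}\to0$, then $u_h$ does not converge to $u$ in $L_2(\Omega)$.*

*Proof.* Lemma 4.2 gives $|||u_h|||\lesssim\|f\|$. Together with Corollary 5.4, this proves the upper bound.

Fix $\phi\in C_c^\infty(\Omega)$ with $(u,\partial_x^{p+1}\phi)=1$. Taking traces from below, define

$$\mathcal L(w):=\varepsilon\sum_{k=1}^{1/\varepsilon}\int_0^1w(x,k\varepsilon)\,\partial_x^{p+1}\phi(x,k\varepsilon)\,dx .$$

Integration in $y$ within each row gives

$$|\mathcal L(w)-(w,\partial_x^{p+1}\phi)|\lesssim\varepsilon(\|w\|+\|\nabla_hw\|).$$

Now integrate by parts $p+1$ times in $\mathcal L(u_h)$. What remains are the jumps of $\partial_x^ju_h$, $j\le p$, at the $O((h\varepsilon)^{-1})$ points where the upper edges of two bricks meet.

Each such point in the support of $\phi$ is the midpoint of the lower edge $G$ of a brick in the next row. Compare the two polynomials below $G$ with the one above it. A one-dimensional inverse estimate bounds the jump of $\partial_x^ju_h$ by $Ch^{-j-1/2}\|[\![u_h]\!]\|_G$. Hence

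$$|\mathcal L(u_h)|\lesssim\varepsilon\,h^{-p-1/2}(h\varepsilon)^{-1/2}\,\varepsilon^{1/2}|u_h|_\delta=\varepsilon h^{-p-1}|u-u_h|_\delta .$$

Since $1=(u-u_h,\partial_x^{p+1}\phi)+\mathcal L(u_h)+O(\varepsilon)$, we obtain for small $h$

$$1\lesssim\|u-u_h\|+\varepsilon h^{-p-1}|||u-u_h||| .$$

Both remaining claims follow, because $\|u-u_h\|\lesssim|||u-u_h|||\lesssim1$. ∎
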